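\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title[Shell moves without normal forms]
{Writhe polynomials and shell moves\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura, Nakanishi, and Satoh proved that the writhe polynomial
classifies oriented virtual knots up to shell moves.
We give a short proof of their theorem which compares two Gauss diagrams
directly, by matching their chords.
The same argument gives their classification of oriented
$2$-component virtual links up to shell moves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

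One way to understand a knot invariant is to find local moves that
relate exactly those knots on which it agrees.
Satoh and Taniguchi \cite{ST} did this for the odd writhe of virtual
knots, using the $\Xi$-move.
The odd writhe is refined by the writhe polynomial \cite{CG,Kau2,ST}
\[
W_K(t)=\sum_{n\ne0}J_n(K)(t^n-1),
\]
where $J_n(K)$ is the signed number of chords of index $n$ in a Gauss
diagram of $K$.
Nakamura, Nakanishi, and Satoh found the corresponding moves, called
shell moves. Our purpose is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{NNS}}]\label{thm11}
Oriented virtual knots $K$ and $K'$ are related by finitely many shell
moves if and only if $W_K(t)=W_{K'}(t)$.
\end{theorem}

The method also proves their three theorems on $2$-component links,
which we combine into one statement.
The invariants in it are recalled in Section~\ref{sec4}.
The number $\lambda(L)$ is preserved by shell moves and changes sign when
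the components are interchanged, so only $\lambda\geq0$ needs to be
considered.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{NNS}}]\label{thm12}
Suppose that oriented virtual links $L=K_1\cup K_2$ and $L'=K_1'\cup K_2'$
satisfy $\lambda(L)=\lambda(L')=\lambda\geq0$.
They are related by finitely many shell moves if and only if the
following hold.
\begin{itemize}
\item[(i)] $J_n(K_1;L)=J_n(K_1';L')$ for $n\notin\{0,1,-\lambda,1-\lambda\}$.
\item[(ii)] $J_n(K_2;L)=J_n(K_2';L')$ for $n\notin\{0,1,\lambda,1+\lambda\}$.
\item[(iii)] $F(L)=F(L')$.
\item[(iv)] If $\lambda\geq2$, then
$J_1(K_1;L)+J_{1-\lambda}(K_1;L)+J_1(K_2;L)+J_{1+\lambda}(K_2;L)$
equals the corresponding sum for $L'$.
\end{itemize}
\end{theorem}

The proof in \cite{NNS}, the only earlier one we know, brings a diagram
to a normal form made of pieces called snails.
It establishes rules for commuting and cancelling these pieces, and then
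computes the invariants of the normal form.
We enlarge the two diagrams instead of reducing them.
If their writhe polynomials agree, Reidemeister moves give them equally
many chords of each sign and index.
We then slide each chord of the first diagram to the position of its
partner in the second.
A chord collects shells on the way, but their signed number is, up to
sign, the change in its index, which is zero.
So the shells cancel. No snails, commutation rules, or normal forms are
needed.

The basic bookkeeping of shells and indices
(Lemmas~\ref{lem22} and \ref{lem23} below) comes from
\cite[Section~2 and Lemma~3.4]{NNS}; see also the anklets of \cite{NNS2}.
For links we also borrow the devices of carrying an endpoint around a
circle and of adding opposite shells at the two ends of a chord
\cite[Lemma~4.5 and proof of Theorem~6.3]{NNS}.
All of this is proved again here.
Rearranging endpoints freely is the idea behind unknotting by forbidden
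moves \cite{Kan,Nel}.
What we add is the matching argument that replaces the normal forms.
The only results we quote say that the quantities in the two theorems
are invariants of virtual knots and links.

Section~\ref{sec2} recalls shell moves and shows how to rearrange and
enlarge a Gauss diagram.
Section~\ref{sec3} completes the proof of Theorem~\ref{thm11}.
Sections~\ref{sec4} and \ref{sec5} concern only links, and prove
Theorem~\ref{thm12}.

\section{Shell moves}\label{sec2}

We regard an oriented $\mu$-component virtual link as a Gauss diagram
modulo the Reidemeister moves R1--R3 \cite{GPV,Kau1}.
The diagram has oriented circles $C_1,\dots,C_\mu$ and directed chords
$\gamma$ with signs $\e(\gamma)=\pm1$.
A chord from $C_i$ to $C_j$ has \emph{type} $(i,j)$.
It is a \emph{self-chord} if $i=j$, and a \emph{nonself-chord} otherwise.
An endpoint $x$ of $\gamma$ has the sign $s(x)=\e(\gamma)$ if it is
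terminal, and $s(x)=-\e(\gamma)$ if it is initial.
The other endpoint of $\gamma$ is denoted by $\bar x$.
We write consecutive endpoints as a word, following the orientation of
the circle.

The move R1 adds or deletes a \emph{free} chord, that is, one with
adjacent endpoints, of either sign and direction.
The move R2 adds or deletes two chords of opposite signs whose initial
endpoints are adjacent and whose terminal endpoints are adjacent.
The following is \cite[Definitions 2.1 and 2.2]{NNS}, written in terms of
words.

\begin{definition}\label{def21}
Let $x$ be an endpoint of a chord $\gamma$, and let $\sigma=\pm1$.
To add a \emph{shell} of sign $\sigma$ for $\gamma$ at $x$ is to replace
$x$ by the word $(x)_\sigma=l\,x\,r$, where $l$ and $r$ are joined by a
new chord of sign $\sigma$.
This chord runs from $l$ to $r$ if $s(x)=1$, and from $r$ to $l$ if
$s(x)=-1$. Thus
\begin{equation}\label{eq:shell}
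s(l)=-\sigma s(x),\qquad s(r)=\sigma s(x).
\end{equation}
Repeating the operation at $x$ gives nested shells.
The \emph{shell moves} are
\begin{align*}
&\text{S1:}&(x)_\sigma\ \cdots\ \bar x
 &\ \longleftrightarrow\ x\ \cdots\ (\bar x)_\sigma,\\
&\text{S2:}&x\,y
 &\ \longleftrightarrow\ (y)_{-\sigma}\,(x)_\sigma
 \quad\text{with }\sigma=s(x)s(y).
\end{align*}
In S1 the points $x$ and $\bar x$ may lie on different circles, and in S2
the points $x$ and $y$ belong to different chords.
We write $G\sim G'$ if finitely many Reidemeister and shell moves carry
$G$ to $G'$. Two links are related by shell moves when their diagrams
are equivalent in this sense.
\end{definition}

The \emph{arc} of a self-chord $\gamma$ is the open arc running from its
initial to its terminal endpoint.
The \emph{index} $\Ind(\gamma)$ is the sum of the signs of all endpoints
on this arc. We put
\[
I(\gamma)=\e(\gamma)\Ind(\gamma).
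\]
An \emph{exchange} replaces $xy$ by $yx$, where $x$ and $y$ belong to
different chords. It adds no shells.

\begin{lemma}\label{lem22}
The numbers $I$ of self-chords change as follows, and in no other way.
\begin{itemize}
\item[(i)] An exchange $xy\to yx$ adds $s(x)s(y)$ for the chord of $x$,
and subtracts $s(x)s(y)$ for the chord of $y$.
\item[(ii)] Adding a shell of sign $\sigma$ for $\gamma$ subtracts
$\sigma$ from $I(\gamma)$.
\end{itemize}
Hence a shell move preserves the index of every self-chord other than the
shells that it moves, creates, or deletes.
\end{lemma}

\begin{proof}
Let $\gamma$ be the chord of $x$.

(i) If $x$ is terminal, the arc of $\gamma$ gains $y$, and
$s(x)=\e(\gamma)$.
If $x$ is initial, the arc loses $y$, and $s(x)=-\e(\gamma)$.
Either way $I(\gamma)$ changes by $s(x)s(y)$.
The point $y$ moves in the opposite direction, which reverses the sign
for its chord. No other arc is affected.

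(ii) The arc of $\gamma$ gains $l$ if $x$ is terminal, and $r$ if $x$ is
initial. By \eqref{eq:shell}, this point has sign $-\sigma\e(\gamma)$.
Every other arc gains both $l$ and $r$, or neither.
\end{proof}

Let $k=\sum_\gamma k(\gamma)\gamma$ be a formal integer combination of
the chords of a diagram $D$, and put $\deg k=\sum_\gamma k(\gamma)$.
We write $D(k)$ for any diagram obtained by adding shells for the chords
of $D$ so that the signs of the shells added for $\gamma$ sum to
$k(\gamma)$.

\begin{lemma}\label{lem23}
\begin{itemize}
\item[(i)] Up to $\sim$, the diagram $D(k)$ depends only on $D$ and $k$.
In particular, $D(0)\sim D$.
\item[(ii)] If an exchange $xy\to yx$ carries $D$ to $D'$, and $\gamma$
and $\delta$ are the chords of $x$ and $y$, then
$D(k)\sim D'\bigl(k+s(x)s(y)(\gamma-\delta)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By S1, all shells for a chord can be gathered at whichever endpoint
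we choose. Two consecutive shells of opposite signs in this nest cancel
by R2.

(ii) Gather the shells for $\gamma$ and $\delta$ at $\bar x$ and
$\bar y$, and apply S2 to $xy$.
\end{proof}

\begin{proposition}\label{prop24}
Let $G$ and $G'$ be diagrams with $\mu$ circles whose chords are
identified by a bijection preserving signs and types.
Then $G\sim G'(k)$ for some $k$ such that $\deg k=0$ and
\[
k(\gamma)=I_{G'}(\gamma)-I_G(\gamma)
\quad\text{for every self-chord }\gamma.
\]
\end{proposition}

\begin{proof}
Draw $G$ and $G'$ on the same circles with no endpoint in common.
Slide the chords, one at a time, from their positions in $G$ to their
positions in $G'$.
The two endpoints of a chord need never meet, because the space of
ordered pairs of distinct points of a circle is connected.
So finitely many exchanges carry $G$ to $G'$.
Starting with $k=0$, apply Lemma~\ref{lem23}(ii) to each of them.
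Each step preserves $\deg k$ and, by Lemma~\ref{lem22}(i), changes
$k(\gamma)$ and $I(\gamma)$ by the same amount.
\end{proof}

\begin{lemma}\label{lem25}
Let $n\in\Z$. By R1- and R2-moves we can add to any circle two
self-chords of index $n$ and opposite signs, together with some
self-chords of index $0$, without changing the index of any old
self-chord.
\end{lemma}

\begin{proof}
Put $m=|n|$. By R1-moves insert $u_1\cdots u_m\bar u_m\cdots\bar u_1$,
where each $u_j$ is an initial endpoint whose sign is that of $n$.
By an R2-move enlarge this word to
\begin{equation}\label{eq:word}
a\,b\ u_1\cdots u_m\ \bar b\,\bar a\ \bar u_m\cdots\bar u_1,
\end{equation}
where $a$ and $b$ are initial endpoints of opposite signs.
The chords starting at $a$ and $b$ have index $n$, and those starting at
the $u_j$ have index $0$.
The signs in \eqref{eq:word} sum to $0$, so the old indices are
unchanged.
\end{proof}

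\section{The case $\mu=1$}\label{sec3}

For a diagram $G$ of a virtual knot $K$, let $J_n(G)$ be the sum of the
signs of the chords of index $n$.
For $n\ne0$ it is invariant under Reidemeister moves \cite{ST}, and is
written $J_n(K)$.
Thus $W_K(t)=W_{K'}(t)$ means that $J_n(K)=J_n(K')$ for all $n\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm11}]
The signs of all endpoints on the circle sum to $0$, so a shell has index
$1$. The move S1 keeps the sign of its shell, and S2 creates or deletes
two shells of opposite signs.
By Lemma~\ref{lem22}, both moves preserve every $J_n(G)$, and hence
$W_K(t)$.

Conversely, let $G$ and $G'$ be diagrams with $J_n(G)=J_n(G')$ for all
$n\ne0$.
For such an $n$, let $P_n$ and $N_n$ be the numbers of positive and
negative chords of index $n$ in $G$, and define $P_n'$ and $N_n'$ for
$G'$ likewise. Then
\[
P_n-P_n'=N_n-N_n'.
\]
Applying Lemma~\ref{lem25} $|P_n-P_n'|$ times to the diagram with fewer
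chords of index $n$, we obtain $P_n=P_n'$ and $N_n=N_n'$.
This affects only the indices $n$ and $0$, and is needed for only
finitely many $n$.
Finally, add free chords to equalize the numbers of chords of index $0$
of each sign.

Now there is a bijection between the chords of $G$ and $G'$ preserving
signs and indices.
Proposition~\ref{prop24} then has $k=0$, and so $G\sim G'(0)\sim G'$.
\end{proof}

\section{The case $\mu=2$ (geometric part)}\label{sec4}

From now on $G$ is a diagram of $L=K_1\cup K_2$.
For $i\ne j$, let $\Lk(K_i,K_j)$ be the sum of the signs of the chords of
type $(i,j)$, and put
\[
\lambda=\lambda(L)=\Lk(K_1,K_2)-\Lk(K_2,K_1).
\]
The signs of the endpoints on $C_i$ sum to $\lambda_i$, where
$\lambda_1=-\lambda$ and $\lambda_2=\lambda$.
A free chord on $C_i$ therefore has index $0$ or $\lambda_i$, according
to its direction.
Let $J^i_n(G)$ be the sum of the signs of the self-chords on $C_i$ of
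index $n$.
For $n\ne0,\lambda_i$ it is invariant under Reidemeister moves \cite{Xu},
and is written $J_n(K_i;L)$.

Choose a base point on each $C_i$, and read the circle from it as a word
$w_i$.
Let $\widehat G$ be the one-circle diagram with cyclic word $w_1w_2$.
For a nonself-chord $\gamma$, define $\Ind(\gamma)$ and $I(\gamma)$ to be
their values in $\widehat G$.
Self-chords keep their indices in $G$.
For $i\neq j$ put
\[
F_{ij}(t)=\sum_{\gamma\text{ of type }(i,j)}\e(\gamma)\,t^{\Ind(\gamma)}.
\]
The \emph{linking class} $F(L)$ is the pair $(F_{12},F_{21})$, taken
modulo $t^\lambda-1$ and up to the replacements
$(f,g)\mapsto(t^cf,t^{-c}g)$ with $c\in\Z$.
It is an invariant of $L$ \cite{CG}.
The definition in \cite{NNS} uses a reference nonself-chord. This amounts
to putting the base points just after its initial endpoint and just
before its terminal endpoint.

Moving the base point of $C_2$ forward past an endpoint $z$ changes the
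indices of type $(1,2)$ by $-s(z)$, and those of type $(2,1)$ by $s(z)$,
modulo $\lambda$.
For $C_1$ the signs are reversed.
(Congruence modulo $0$ means equality.)
Write $\gamma_y$ for the chord of an endpoint $y$, and put
\[
v=\sum_{y\in C_2}s(y)\gamma_y .
\]
Then $v(\gamma)$ is $\e(\gamma)$ for type $(1,2)$, is $-\e(\gamma)$ for
type $(2,1)$, and is $0$ for self-chords. Also $\deg v=\lambda$.
So a change of base points has the effect
\begin{equation}\label{eq:base}
I(\gamma)\longmapsto I(\gamma)+c\,v(\gamma)\pmod\lambda
\end{equation}
on the nonself-chords, where $c$ does not depend on $\gamma$.

\begin{lemma}\label{lem41}
Suppose that a bijection between the chords of based diagrams $G$ and
$G'$ preserves signs, types, the indices of self-chords, and the indices
modulo $\lambda$ of nonself-chords. Then $G\sim G'$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop24} gives $G\sim G'(k)$, where $\deg k=0$ and $k$
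vanishes on self-chords.
Follow the nonself-chords through its proof, with the base points of $G$
and $G'$ drawn at the same places.
An exchange away from the base points is also an exchange in
$\widehat G$, so it changes $k(\gamma)$ and $I(\gamma)$ equally.
When an endpoint passes a base point, $k$ is unchanged and $I$ changes as
in \eqref{eq:base}.
The first and last values of $I(\gamma)$ agree modulo $\lambda$.
Hence, for some integers $c$ and $m_\gamma$,
\[
k=cv+\lambda\sum_{\gamma\text{ nonself}}m_\gamma\gamma .
\]

Let $x$ be the endpoint on $C_2$ of a nonself-chord $\gamma$.
Carrying $x$ once around $C_2$ returns $G'$ to itself.
By Lemma~\ref{lem23}(ii), it adds to $k$ the combination
\[
s(x)\sum_{y\in C_2}s(y)(\gamma-\gamma_y)=s(x)(\lambda\gamma-v),
\]
which has degree $0$.
So we may add $\pm(\lambda\gamma-v)$ to $k$ at will, and thereby arrange
that $k=c'v$ for an integer $c'$.
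Then $c'\lambda=\deg k=0$, which gives $k=0$ if $\lambda\ne0$.
If $\lambda=0$, then either $v=0$, or there is a nonself-chord and the
same operation adds $\pm v$ to $k$.
In every case we reach $k=0$.
\end{proof}

\begin{proposition}\label{prop42}
Suppose that $G$ and $G'$ have the same $\lambda$ and the same linking
class, and that $J_n^i(G)=J_n^i(G')$ for $i=1,2$ and all
$n\ne0,\lambda_i$. Then $G\sim G'$.
\end{proposition}

\begin{proof}
Surround the base point of $C_2$ by nested chords of index $0$, using
R1-moves.
This replaces $w_2$ by $\bar u_m\cdots\bar u_1\,w_2\,u_1\cdots u_m$, and
$(F_{12},F_{21})$ by $(t^cF_{12},t^{-c}F_{21})$, where
$c=-\sum_j s(u_j)$ is arbitrary.
We may therefore assume that each $F_{ij}$ is the same for $G$ and $G'$
modulo $t^\lambda-1$.

Lemma~\ref{lem25} also works for chords of type $(i,j)$ with $i\ne j$:
put the letters $ab$ of \eqref{eq:word} at the end of $w_i$, and the
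remaining letters at the beginning of $w_j$.
In $\widehat G$ this inserts the word \eqref{eq:word} itself, and each of
its two parts has total sign $0$.
So we gain two nonself-chords of index $n$ and opposite signs, and some
self-chords of index $0$, while no old index changes.

Sort the self-chords by type and index, and the nonself-chords by type
and index modulo $\lambda$.
Each class has the same sum of signs in $G$ as in $G'$, except possibly
the classes of self-chords on $C_i$ of index $0$ or $\lambda_i$.
As in Section~\ref{sec3}, adding pairs equalizes the numbers of chords of
each sign in all the other classes.
Adding free chords away from the base points then does so in the
exceptional ones. Now apply Lemma~\ref{lem41}.
\end{proof}

\section{The case $\mu=2$ (algebraic part)}\label{sec5}

It remains to deal with the indices that shells can have.
A shell at an endpoint $x$ on $C_i$ has index $1$ if $s(x)=1$, and index
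$1+\lambda_i$ if $s(x)=-1$. Put
\[
X=\{(1,1),\,(1,1-\lambda),\,(2,1),\,(2,1+\lambda)\},\qquad
T(G)=\sum_{(i,n)\in X}J_n^i(G).
\]
The set $X$ has just two elements when $\lambda=0$.

\begin{lemma}\label{lem51}
Shell moves preserve $\lambda$, the linking class, $T(G)$, and $J_n^i(G)$
for $(i,n)\notin X$.
On the other hand, up to $\sim$, the numbers $J^i_n(G)$ with $(i,n)\in X$
can be replaced by any integers with sum $T(G)$.
\end{lemma}

\begin{proof}
The move S1 keeps the sign of its shell, and S2 creates or deletes shells
of opposite signs.
So the first assertion follows from Lemma~\ref{lem22}, applied to $G$ and
to $\widehat G$, with base points chosen away from the move.

For the second, use R2-moves to provide chords of types $(1,1)$, $(2,2)$,
and $(1,2)$. This changes no $J_n^i(G)$.
Add a positive shell at one end of a chord and a negative shell at the
other.
The result is equivalent to $G$ by Lemma~\ref{lem23}(i), and no old index
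changes by Lemma~\ref{lem22}(ii).
For a self-chord on $C_i$, this transfers a unit between $J_1^i$ and
$J^i_{1+\lambda_i}$, in either direction.
For a nonself-chord, it transfers a unit, in either direction, between a
term of $T(G)$ with $i=1$ and a term with $i=2$.
These transfers connect all elements of $X$.
\end{proof}

The next identity is \cite[Proposition 6.2(i)]{NNS}. We include a direct
proof.

\begin{lemma}\label{lem52}
If $\lambda=0$, then
$\sum_{i,n}nJ_n^i(G)+F_{12}'(1)+F_{21}'(1)=0$.
\end{lemma}

\begin{proof}
Both $w_1$ and $w_2$ have total sign $0$, so self-chords have the same
index in $G$ as in $\widehat G$.
The left side is thus the sum of $I(\gamma)$ over all chords of
$\widehat G$.
By Lemma~\ref{lem22}(i), exchanges preserve this sum.
They can make all chords of $\widehat G$ free, and then the sum is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm12}]
For $\lambda\geq2$, the number $T(G)$ is the sum in (iv).
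Hence the conditions are necessary by Lemma~\ref{lem51}.

Conversely, assume them, and let $G$ and $G'$ be diagrams of $L$ and
$L'$. We first arrange that $T(G)=T(G')$.
\begin{itemize}
\item If $\lambda\geq2$, this is condition (iv).
\item If $\lambda=1$, then $(1,0)\in X$. Adding free chords of index $0$
to $C_1$ changes $T(G)$ by any desired amount.
\item If $\lambda=0$, then $F_{12}(1)=F_{21}(1)$, so
$F_{12}'(1)+F_{21}'(1)$ depends only on the linking class.
Lemma~\ref{lem52} and conditions (i)--(iii) now show that
$T=J_1^1+J_1^2$ is the same for $G$ and $G'$.
\end{itemize}
By Lemma~\ref{lem51}, we may further assume that $J_n^i(G)=J_n^i(G')$ for
$(i,n)\in X$.
Conditions (i)--(iii) still hold, since they are preserved by $\sim$.
Thus $J_n^i(G)=J_n^i(G')$ for all $n\neq0,\lambda_i$, and
Proposition~\ref{prop42} gives $G\sim G'$.
\end{proof}

\end{document}
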